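\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,cite,geometry,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\scri}{\mathscr{I}^+}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\WZ}{\mathrm{WZ}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\TF}{\mathrm{TF}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{.5in}
\begin{center}
{\Large\bf The Induced Action for Supertranslations\\[1ex] and Superrotations in Any Dimension}
\end{center}
\vspace{.5in}
\begin{center}
{\large\bf Abstract}
\end{center}
\begin{center}
\begin{minipage}{4.9in}
{\small
In 2+1 dimensions, the Goldstone-like fields of supertranslations and
superrotations inherit an action from gravity.  I compute such an action in
every dimension $D\ge3$, to all orders in the fields.  Around flat space, every
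divergence is cancelled by an explicit local counterterm, and the remainder is a
Wess-Zumino term of degree $D-2$ in the supertranslation field.  For $D\ge4$, I
prove that no local polynomial counterterm can remove this term, or even make its
symplectic form conserved.  A black hole adds a coadjoint orbit action, which for
zero spin reduces to a proper time on the space of supertranslations.  For $D=3$,
the result contains Carlip's Schwarzian action, supplies its missing superrotation
charge, and identifies his action on null infinity with that of a BMS$_3$ orbit.
}
\end{minipage}
\end{center}
\end{titlepage}

An asymptotically flat solution of the Einstein equations comes with infinitely
many copies, related by supertranslations \cite{BMS} and, if the metric of the
celestial sphere is allowed to vary, by smooth superrotations \cite{CL}.  The
parameters of these transformations behave like Goldstone fields.  In 2+1
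dimensions, Carlip showed that the boundary term of the Einstein-Hilbert action
gives them an action, made up of an integral over $\scri$ and a Schwarzian corner
term \cite{Carlip}.  He left open the relation of this action to coadjoint orbits
of BMS$_3$, the reason the superrotation charge is missing from it, and, above all,
its extension to higher dimensions.

In 2+1 dimensions, the coadjoint orbit, or ``geometric,'' action is now well
understood \cite{BG,BGS,MR,KP}.  In 3+1 dimensions there are several partial
analogs.  Nguyen and Salzer found an effective action for superrotation modes
\cite{NS}, and Barnich, Nguyen, and Ruzziconi constructed a geometric action from
the extended BMS group \cite{BNR}.  The vacua and their charges are known
\cite{CompLong,CFR}, as is a renormalized variational principle at $\scri$
\cite{HHNO}.  Campiglia and Peraza obtained a phase space for smooth superrotations
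by adding corner terms chosen to make the charge algebra close, and asked whether
these have a covariant phase space origin \cite{CP}.  The symplectic structure has
also been renormalized in six dimensions \cite{CMPT}, and a general scheme is
available in any dimension \cite{RF}.

In this paper I derive the induced action in closed form in every dimension
$D=d+2$.  The method is to pull back the Einstein-Hilbert symplectic potential to
the orbit of a solution, where it becomes a boundary term, as in the theory of edge
modes \cite{DF}.  For flat space this can be done exactly at a finite cutoff, and
the finite part is the Wess-Zumino term (\ref{WZ}).  For $d=1$ it gives the known
geometric action.  For $d=2$ it turns out to be the term that Campiglia and Peraza
added to their charges.  For $d\ge3$ it is, to my knowledge, new.  One might suspect
that a finite part of this kind is an artifact of the subtraction, but I prove in
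section 3 that for every $d\ge2$ it cannot be removed by local counterterms.
Section 4 adds mass and spin, and section 5 returns to Carlip's two questions about
2+1 dimensions.

\section{Metrics and diffeomorphisms}

We first need the finite transformations.  They are easiest to describe with the
light cone model of conformal geometry.  Let $x^A$ be coordinates on $S^d$, and let
${\hat q}(x)=(1,{\hat n}(x))$ be the standard section of the light cone of
Minkowski space.  A superrotation is a diffeomorphism $\phi_0$ of $S^d$ isotopic to
the identity, with Jacobian $\Jac$ relative to the round measure.  Set
\begin{align}
q=\Jac^{-1/d}\,{\hat q}(\phi_0),\qquad \gamma_{AB}=\partial_Aq\cdot\partial_Bq
\end{align}
The volume element of $\gamma$ is then the round one for every $\phi_0$.  I write
$\oint$ for the integral with this measure, $\langle\,\cdot\,\rangle$ for the
average, and $\nabla$ for the connection of $\gamma$.

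Let $k$ be the null vector with $k\cdot q=-1$ and $k\cdot\partial_Aq=0$.  Expanding
in the frame $(q,\partial_Aq,k)$, we have
\begin{align}
\nabla_A\partial_Bq=\gamma_{AB}k-S_{AB}\,q,\qquad
\partial_Ak=-S_A{}^B\partial_Bq
\label{frame}
\end{align}
which defines a symmetric tensor $S_{AB}$.  For $d\ge3$ this is the Schouten tensor
of $\gamma$.  For $d=2$ its trace is the Gauss curvature, and it is proportional to
Geroch's tensor.  For $d=1$ it is essentially a Schwarzian derivative, as we shall
see in (\ref{S1}).

A supertranslation is a function $F$ on the sphere.  To it we associate the surface
\begin{align}
Z[F]=Fk-\nabla^AF\,\partial_Aq+\lambda q,\qquad
\lambda=\frac1d\left(\nabla^2F+F\tr S\right)
\end{align}
which satisfies $q\cdot Z=-F$.  From (\ref{frame}),
\begin{align}
&\partial_AZ=C_A{}^B\partial_Bq+b_Aq,\nonumber\\
&C_{AB}=-\left(\nabla_A\nabla_BF+FS_{AB}\right)^{\TF},\qquad
b_A=\partial_A\lambda+S_{AB}\nabla^BF
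\label{Cb}
\end{align}
where TF denotes the trace-free part.  The tangential component of
$\nabla_{[A}\partial_{B]}Z=0$ is the Codazzi equation
\begin{align}
\nabla_AC_{BC}-\nabla_BC_{AC}=b_A\gamma_{BC}-b_B\gamma_{AC}
\label{codazzi}
\end{align}
whose trace gives $(d-1)b_A=-\nabla^BC_{AB}$.

Now consider the map
\begin{align}
X(u,r,x)=Z[F+u]+rq
\label{X}
\end{align}
which is a diffeomorphism at large $r$.  It pulls the Minkowski metric back to
\begin{align}
ds^2=-2dudr-\frac2d\tr S\,du^2-2b_A\,dudx^A+\left[(r+C)^2\right]_{AB}dx^Adx^B
\label{metric}
\end{align}
with $C$ and $b$ evaluated on $F+u$.  This expression is exact.  It is in
Newman-Unti gauge, with $r$ an affine parameter along the null surfaces of constant
$u$, and $2C_{AB}$ is the usual Bondi shear.  For $d=2$ these are the vacua of
\cite{CompLong,CFR}.

The pair $(F,\phi_0)$ will be our Goldstone fields.  A supertranslation $\epsilon$
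acts on them by $F\to F+\epsilon$, and a superrotation $\psi$ by
$\phi_0\to\phi_0\circ\psi$, $F\to\Jac_\psi^{-1/d}F\circ\psi$.  Any variation of
$\phi_0$ can be written as $\delta\phi_0=Y^A\partial_A\phi_0$, and then
\begin{align}
\delta q=wq+Y^A\partial_Aq,\qquad w=-\frac1d\nabla\!\cdot\!Y,\qquad
\delta\gamma_{AB}=2w\gamma_{AB}+2\nabla_{(A}Y_{B)}
\label{dq}
\end{align}

\section{Boundary terms, counterterms, and the induced action}

A variation of the action $\kappa^{-2}\int\!\sqrt{-g}R$, with $\kappa^2=16\pi G$,
produces the field equations and a divergence $\partial_a\theta^a$.  The symplectic
potential $\Theta$ is the integral of $\theta^a$ over a slice, which I take to be
$u=0$, cut off at $r={\bar R}(x)$.  For a path $(F(t),\phi_0(t))$ in the orbit of a
solution, the constraints hold identically, and the phase space action reduces to
\begin{align}
I=\int dt\;\Theta(\partial_t)
\label{I}
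\end{align}
minus the time integral of a boundary Hamiltonian.  The Hamiltonian depends on a
choice of time flow, and as is usual for geometric actions I leave it aside.  By the
induced action I mean (\ref{I}).

If $g$ is Ricci-flat and $\delta g=\mathcal{L}_\xi g$, then \cite{IW}
\begin{align}
\theta^a=\partial_bK^{ab},\qquad
K^{ab}=\frac{1}{\kappa^2}\sqrt{-g}\left(\nabla^b\xi^a-\nabla^a\xi^b\right)
\label{komar}
\end{align}
with $\nabla$ here the spacetime connection.  We may switch $\xi$ off in the
interior, so $\Theta$ is an integral over the cutoff surface alone.  Let $\mu$ be
the area density of this surface relative to the round measure, and let
$\ell=\partial_r$ and $n$ be its null normals, with $\ell\cdot n=-1$.  Then
\begin{align}
\Theta=\frac1{\kappa^2}\oint\mu\,(n^a\ell^b-\ell^an^b)\nabla_a\xi_b
=-\frac2{\kappa^2}\oint\mu\;n\cdot\nabla_\ell\xi
\label{Theta0}
\end{align}
where the second equality uses the gauge condition $\delta g_{ra}=0$.

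For the vacua (\ref{metric}) we have $\xi=\delta X$, so $\nabla_\ell\xi=\delta q$.
The tangents to the cutoff surface are
$({\bar R}+C)_A{}^B\partial_Bq+(b_A+\partial_A{\bar R})q$, and hence
\begin{align}
\mu=\det({\bar R}+C),\qquad
n=k+\beta^A\partial_Aq+\frac12\beta^2q,\qquad
\beta=({\bar R}+C)^{-1}(b+\partial{\bar R})
\end{align}
Since $n\cdot\delta q=-w+\beta\cdot Y$,
\begin{align}
\Theta=\frac2{\kappa^2}\oint\left[w\det({\bar R}+C)
 -(b+\partial{\bar R})\cdot\adj({\bar R}+C)\cdot Y\right]
\label{Theta1}
\end{align}
where $\adj$ is the adjugate, or matrix of cofactors.

To separate the divergences, introduce the elementary symmetric polynomials
$\sigma_j$ of $C$ and the Newton tensors \cite{Reilly}
\begin{align}
(T_j)^A{}_B=\frac1{j!}\,\delta^{AA_1\dots A_j}_{BB_1\dots B_j}\,
 C_{A_1}{}^{B_1}\cdots C_{A_j}{}^{B_j}
\end{align}
They obey $\tr T_j=(d-j)\sigma_j$ and
$\adj({\bar R}+C)=\sum_{j=0}^{d-1}{\bar R}^{d-1-j}T_j$.  In the divergence of $T_j$,
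the generalized Kronecker delta antisymmetrizes the derivative, so by
(\ref{codazzi}) we may replace $\nabla_AC_{A_1}{}^{B_1}$ with
$b_A\delta_{A_1}^{B_1}$.  This gives
\begin{align}
\nabla_AT_j^{AB}=(d-j)\,T_{j-1}^{AB}\,b_A
\label{newton}
\end{align}
The tensor
\begin{align}
\Pi^{AB}=\sum_{j=0}^{d-1}\frac{{\bar R}^{d-j}}{d-j}\,T_j^{AB}
\end{align}
therefore satisfies
\begin{align}
\tr\Pi=\det({\bar R}+C)-\det C,\qquad
\nabla\!\cdot\!\Pi=\adj({\bar R}+C)\cdot(b+\partial{\bar R})-\adj C\cdot b
\end{align}
Inserting these in (\ref{Theta1}), integrating by parts, and using (\ref{dq}), we
arrive at
\begin{align}
\Theta&=\frac1{\kappa^2}\oint\Pi^{AB}\delta\gamma_{AB}+\Theta_{\WZ},
\label{split}\\[.5ex]
\Theta_{\WZ}&=-\frac2{\kappa^2}\oint\left[\,b\cdot\adj C\cdot Y
  +\frac1d\det C\;\nabla\!\cdot\!Y\right]
\label{WZ}
\end{align}
No expansion in $1/{\bar R}$ or in the fields has been made.  All dependence on the
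size and shape of the cutoff lies in the first term of (\ref{split}).  That term is
local in the boundary data $\gamma$ and $C$, and can be cancelled using the standard
freedom to add a corner term to $\Theta$.  The induced action for vacua is thus
$\int dt\,\Theta_{\WZ}$, with $Y$ determined by ${\dot\phi}_0=Y^A\partial_A\phi_0$.

In 3+1 dimensions, $\adj C=-C$ and $\det C=-\frac12\tr C^2$.  In terms of the Bondi
shear $\mathcal{C}_{AB}=2C_{AB}$,
\begin{align}
I_{\WZ}=\frac1{32\pi G}\int dt\oint\left[
 \frac14\mathcal{C}_{AB}\mathcal{C}^{AB}\,\nabla\!\cdot\!Y
 -Y^A\mathcal{C}_{AB}\nabla_C\mathcal{C}^{BC}\right]
\label{WZ4}
\end{align}
This provides a useful check.  With the two-dimensional identity
$\mathcal{C}^{BC}\nabla_C\mathcal{C}_{AB}
+\mathcal{C}_{AB}\nabla_C\mathcal{C}^{BC}=\frac12\partial_A\tr\mathcal{C}^2$, the
integral over the sphere becomes the boundary term in eqn.\ (2.13) of \cite{CP},
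with the same coefficient.  It was found there from the charge algebra, and here it
comes directly from the Einstein-Hilbert action.

\section{The Wess-Zumino term}

The term (\ref{WZ}) contains $Y$ itself, and not just $\delta\gamma$.  To convert it
we would need (\ref{newton}) with $j=d$, where both sides vanish.  Its nature is
clearer in a covariant form.  Let $\Lambda(x)$ be the infinitesimal Lorentz
transformation that gives the variation of the frame $(q,e_i,k)$, where the $e_i$
are an orthonormal basis for the span of the $\partial_Aq$.  In particular,
$\delta q=\Lambda q$.  Both (\ref{Theta1}) and the area form of the cutoff surface
are polynomial in $\bar R$, and $\Theta_{\WZ}$ is the value of (\ref{Theta0}) at
${\bar R}=0$.  With a suitable orientation,
\begin{align}
\Theta_{\WZ}=\frac1{\kappa^2d!}\int_{S^d}\varepsilon_{abc_1\dots c_d}\,
 \Lambda^{ab}\,dZ^{c_1}\wedge\dots\wedge dZ^{c_d}
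\label{form}
\end{align}
For constant $\Lambda$ the integrand is exact, so global Poincar\'e transformations
drop out, and $\Theta_{\WZ}$ is a one-form on the space of vacua.  Under a
supertranslation, $Z\to Z+Z[\epsilon]$, and an integration by parts turns the
variation of (\ref{form}) into an integral of
$\varepsilon\,d\Lambda\,Z[\epsilon]\,(dZ)^{d-1}$.  But $d\Lambda$ is the variation
of the connection in (\ref{frame}), and so is local in $\delta\gamma$ and
$\delta S$.  We thus have a term that is not written in terms of the boundary data,
but whose variation is, as expected of a Wess-Zumino term.

It remains to show that this is more than a poor choice of variables.  Define a
local counterterm to be a one-form
\begin{align}
\Theta_{\loc}=\oint\left(\pi^{AB}\delta\gamma_{AB}+\rho^{AB}\delta C_{AB}
 +\zeta^{AB}\delta S_{AB}\right)
\end{align}
whose coefficients are polynomials in $C$, $S$, and any finite number of their
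covariant derivatives, contracted with $\gamma$ and its volume form, with no
explicit dependence on $u$.  This is a large class.  It allows the curvature of
$\gamma$, the news $\partial_uC=-S^{\TF}$, and Geroch's tensor.  By (\ref{metric}),
for $d\ge2$ it contains the restriction to vacua of any covariant polynomial in the
coefficients of the $1/r$ expansion of the metric.  The result is the following.
\begin{quote}\it
For $d\ge2$, there is no local counterterm for which the symplectic form
$\Omega=\delta(\Theta_{\WZ}+\Theta_{\loc})$ is invariant under the time translation
$F\to F+u$.  In particular, $\Omega$ can neither vanish nor be invariant under
supertranslations.
\end{quote}

To prove this, suppose $\Omega$ is invariant.  For a fixed divergence-free vector
field $Y$, let $\delta_Y$ be the corresponding superrotation, which acts on $F$,
$\gamma$, $S$, $C$, and $b$ by the Lie derivative.  It leaves
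$\Theta_{\WZ}+\Theta_{\loc}$ invariant, so
\begin{align}
\Omega(\delta,\delta_Y)=\delta Q_Y\qquad\hbox{with}\quad
Q_Y=(\Theta_{\WZ}+\Theta_{\loc})(\delta_Y)
\end{align}
The time translation $\delta_1$ commutes with $\delta_Y$ and with every
supertranslation $\delta_\epsilon$.  Invariance of $\Omega$ then implies
$\delta_\epsilon\delta_1Q_Y=0$, so $\delta_1Q_Y$ is independent of $F$.  Now $Q_Y$
is a polynomial in $F$; call its part of degree $d$ simply $Q$.  Since $\delta_1Q$
is homogeneous of degree $d-1\ge1$,
\begin{align}
\delta_1Q=0\qquad\hbox{for all $F$, $\phi_0$, and $Y$}
\label{step1}
\end{align}

Next, take a small ball $B$, with coordinates in which the volume element is
$d^dx$, and choose $\phi_0$ to agree there with inverse stereographic projection.
In $B$,
\begin{align}
q=\left(\frac{1+x^2}2,\,x^A,\,\frac{1-x^2}2\right),\qquad
\gamma_{AB}=\delta_{AB},\qquad S_{AB}=0
\end{align}
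Let $Y$ have support in $B$.  The field $F$ enters $Q$ only through $C$, and
$\delta_1C=-S^{\TF}$ vanishes in $B$.  So if we vary (\ref{step1}) with respect to
$\phi_0$, only the variation of $S^{\TF}$ in this factor contributes.  For a
variation generated by a vector field $V$, with $w=-\nabla\!\cdot\!V/d$,
eqn.\ (\ref{frame}) gives $\delta S_{AB}=-\partial_A\partial_Bw$ in $B$.  Comparing
with (\ref{Cb}), we learn that $Q$ is stationary under the supertranslation
$\epsilon=w$.  But $w$ can be any function of zero mean, and is therefore arbitrary
in $B$.  Taking $w=F$ there and using homogeneity, we conclude that $Q=0$ at this
$\phi_0$, for all $F$.

This is an identity with constant coefficients.  By rescaling $x$, we see that terms
with different numbers of derivatives must vanish separately.  The Wess-Zumino term
has $2d+1$ derivatives, so only the parts of $\pi$ and $\rho$ that are algebraic in
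$C$ can cancel it, while $\zeta$ drops out because $S=0$.  Averaging over a
reflection removes terms containing the volume form.  Hence there are
$O(d)$-covariant polynomials $\pi(C)$ and $\rho(C)$, of degrees $d$ and $d-1$, with
\begin{align}
\int d^dx\;Y\cdot\adj C\cdot b
=\int d^dx\left[\pi^{AB}\partial_AY_B+\rho^{AB}\,Y^C\partial_CC_{AB}\right]
\label{step3}
\end{align}
for all $F$ and all divergence-free $Y$ supported in $B$.  Here I have absorbed
constants, and have moved the term $2(\rho C)^{AB}\partial_AY_B$ of
$\rho^{AB}\mathcal{L}_YC_{AB}$ into $\pi$.  That term is symmetric, because a
covariant function of $C$ commutes with $C$.

Finally, set $F=-\frac12\sum h_ix_i^2+\alpha$, and keep the terms in (\ref{step3})
linear in $\alpha$.  The background $C$ is constant, so the $\rho$ term is a total
derivative, while $b=\partial\nabla^2\alpha/d$.  The remaining terms say that
\begin{align}
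\frac1d\adj C\cdot\partial\nabla^2\alpha
-\partial\cdot\pi'\!\left[(\partial\partial\alpha)^{\TF}\right]
\end{align}
is orthogonal to every divergence-free $Y$, and so is a gradient.  Here $\pi'$ is
the derivative of $\pi$ at the background.  Choosing $\alpha=e^{\nu\cdot x}$, we
find that
\begin{align}
\frac{|\nu|^2}{d}\adj C\cdot\nu-\pi'\!\left[(\nu\nu)^{\TF}\right]\cdot\nu
\quad\hbox{is parallel to $\nu$}
\label{parallel}
\end{align}
for all $h$ and $\nu$.  I show in the appendix that no covariant polynomial $\pi$ of
degree $d$ has this property.  This completes the proof.

The $u$ derivative of $\Omega$ is, up to a sign, the renormalized symplectic flux
through $\scri$.  So for $D\ge4$ this flux cannot be made to vanish on the vacua,
although they contain no radiation.  In particular, local counterterms cannot
produce a Wald-Zoupas potential \cite{WZoupas} that is zero on all of the vacua
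(\ref{metric}).  This complements the no-go theorem of Flanagan, Prabhu, and Shehzad
\cite{FPS}, which concerns local and covariant symplectic currents in 3+1
dimensions.  The counterterms here need be covariant only on the sphere, and may
involve Geroch's tensor.  The construction of \cite{CP} lies outside our class,
since it uses the supertranslation field itself.

\section{Black holes}

Let us now replace flat space by a stationary Ricci-flat metric
\begin{align}
&ds^2=-d{\bar u}^2-2d{\bar u}d{\bar r}+{\bar r}^2d\Omega^2+h,\nonumber\\
&h={\bar r}^{1-d}\left(m\,d{\bar u}^2+2j_A({\bar x})\,d{\bar u}d{\bar x}^A\right)
 +{\tilde h}
\label{seed}
\end{align}
where $m$ is constant, ${\tilde h}_{{\bar u}{\bar u}}$ and ${\tilde h}_{{\bar u}A}$
are $\mathcal{O}({\bar r}^{-d})$, ${\tilde h}_{AB}=\mathcal{O}({\bar r}^{1-d})$,
${\tilde h}_{{\bar r}a}=0$, and the estimates may be differentiated.  This includes
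the Schwarzschild-Tangherlini metrics, the Kerr metric \cite{Bai}, and the spinning
cones of 2+1 dimensions.  The energy relative to flat space is
$E=d\,m\,\mathrm{Vol}(S^d)/\kappa^2$.

We pull (\ref{seed}) back by the same map (\ref{X}), which in these coordinates
reads
\begin{align}
{\bar r}=\Jac^{-1/d}r+\mathcal{O}(1),\quad
{\bar u}=\Jac^{1/d}(F+u)+\mathcal{O}(r^{-1}),\quad
{\bar x}=\phi_0+\mathcal{O}(r^{-1})
\end{align}
The result is (\ref{metric}) plus a perturbation.  At $u=0$, this has
$h_{uu}=r^{1-d}M$ and $h_{uA}=r^{1-d}J_A$, up to $\mathcal{O}(r^{-d})$, where
\begin{align}
M=m\Jac^{(d+1)/d},\qquad
J_A=M\partial_AF+\frac{F\,\partial_AM}{d+1}+\Jac\,j_B(\phi_0)\,\partial_A\phi_0^B
\label{MJ}
\end{align}
The other components are $h_{AB}=\mathcal{O}(r^{1-d})$,
$h_{ru},h_{rA}=\mathcal{O}(r^{-1-d})$, and $h_{rr}=\mathcal{O}(r^{-3-d})$.  The
vector field $\xi$ depends only on the map, so it is the same as in flat space:
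\begin{align}
\xi^u=-q\cdot\delta Z=\delta F-Y\!\cdot\partial F-wF,\quad
\xi^A=Y^A+\mathcal{O}(r^{-1}),\quad \xi^r=wr+\mathcal{O}(1)
\end{align}

Take $\bar R$ constant.  For any metric in Newman-Unti gauge, (\ref{komar}) gives
\begin{align}
\Theta=\frac1{\kappa^2}\oint\mu\left[\partial_u\xi_r-\partial_r\xi_u
 +g^{rA}(\partial_r\xi_A-\partial_A\xi_r)\right],\qquad g^{rA}=g^{AB}g_{uB}
\end{align}
Here $\mu\sim r^d$ and the bracket is $\mathcal{O}(1)$.  The components $h_{AB}$ and
$h_{ra}$ change the integrand only by $\mathcal{O}(r^{-1})$, and can be dropped.
The components $h_{uu}$ and $h_{uA}$ change $-\partial_r\xi_u$ by
$(d-1)r^{-d}(M\xi^u+J\cdot Y)$.  They also change $g^{rA}$ by $r^{-1-d}J^A$, which
multiplies $\partial_r\xi_A=2rY_A+\mathcal{O}(1)$.  All other changes are of lower
order.  As ${\bar R}\to\infty$, the flat result (\ref{split}) is therefore shifted
by
\begin{align}
\Theta_{\rm BH}=\frac1{\kappa^2}\oint\left[(d-1)M\xi^u+(d+1)J\cdot Y\right]
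\label{BH0}
\end{align}
Now insert (\ref{MJ}), integrate by parts, and use
$\delta M=Y\!\cdot\partial M+\frac{d+1}dM\,\nabla\!\cdot\!Y$.  The terms involving
$M$ combine into $(d-1)M\delta F-F\delta M$.  With $P=d\,M/\kappa^2$, the full
renormalized action is
\begin{align}
I=\int dt\left[\Theta_{\WZ}(\partial_t)+\oint P{\dot F}
 +\frac{d+1}{\kappa^2}\oint\Jac\,j_A(\phi_0)\,{\dot\phi}_0^A\right]
 -\frac1d\left[\oint PF\right]_{t_1}^{t_2}
\label{full}
\end{align}
In 3+1 dimensions, the first term is (\ref{WZ4}), and the second is
$E\langle\Jac^{3/2}{\dot F}\rangle$.

The second and third terms of (\ref{full}) come from a one-form that is invariant
under all supertranslations and superrotations.  An invariant one-form on a group is
the pairing of a fixed coadjoint vector with the Maurer-Cartan form, so these terms
make up the geometric action for the coadjoint orbit of $(m,j_A)$.  This is the
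analog, for smooth superrotations and any dimension, of the action of \cite{BNR}.
Because it is invariant, it cannot cancel the obstruction of section 3, which
therefore holds for black holes as well.

\section{The Schwarzian action, coadjoint orbits, and worldlines}

We can now compare with \cite{Carlip}.  For $d=1$, with angle $\phi$ and a prime for
$\partial_\phi$, we have $q=(1,\cos\phi_0,\sin\phi_0)/\phi_0'$, $C=0$, and
$\adj C=1$.  From (\ref{frame}) and (\ref{Cb}),
\begin{align}
2S=q''\cdot q''=(\phi_0')^2+2\{\phi_0;\phi\},\qquad b=F'''+2SF'+S'F
\label{S1}
\end{align}
where $\{\,\cdot\,;\,\cdot\,\}$ is the Schwarzian derivative.  The coefficient of
$2dud\phi$ in the metric at $u=0$ is the superrotation charge $\Xi=J-b$.  Adding
(\ref{WZ}) and (\ref{BH0}),
\begin{align}
\Theta=\frac2{\kappa^2}\oint\Xi\,\frac{\delta\phi_0}{\phi_0'}
\end{align}
So $\Xi$ is the momentum conjugate to the superrotation.  It enters the action
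multiplied by ${\dot\phi}_0$, and is invisible when $\phi_0$ is time-independent, as
it is in \cite{Carlip}.

Set $j=0$.  Since $\delta S=Y'''+2SY'+S'Y$, we have $\oint bY=-\oint F\delta S$, and
(\ref{full}) becomes
\begin{align}
I=\int dt\oint p{\dot F}-\left[\oint pF\right]_{t_1}^{t_2},\qquad
p=\frac1{\kappa^2}\left[(m-1)(\phi_0')^2-2\{\phi_0;\phi\}\right]
\label{I3}
\end{align}
The first term is the BMS$_3$ geometric action, which is known to carry the full
centrally extended algebra \cite{BGS}.  For flat space, $m=0$, the second term is
exactly Carlip's Schwarzian corner term.

His action on $\scri$ appears when we eliminate $\phi_0$ from the first term by its
own equation of motion.  Assume ${\dot F}>0$, and define, in any dimension,
\begin{align}
\tau=\left\langle{\dot F}^{-d}\right\rangle^{-1/d}
\label{tau}
\end{align}
For $d=1$, the equation $\vartheta'=\tau/{\dot F}$ defines a new angle of period
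$2\pi$.  Write $\phi_0=\chi(\vartheta)$.  The chain rule for the Schwarzian
derivative gives
\begin{align}
\kappa^2\oint p{\dot F}=-\oint\frac{({\dot F}')^2}{\dot F}
 +\tau\int_0^{2\pi}\!d\vartheta\left[(m-1)(\partial_\vartheta\chi)^2
 -2\{\chi;\vartheta\}\right]
\end{align}
The last integral is stationary precisely when its integrand is constant.  Distinct
constants lie on distinct Virasoro coadjoint orbits \cite{Witten,BFP}, so this
constant is $m-1$.  The Lagrangian thus reduces to
\begin{align}
L=-\frac1{\kappa^2}\oint\frac{(\partial_t\partial_\phi F)^2}{\partial_tF}
 +\frac{2\pi(m-1)}{\kappa^2}\,\tau
\label{L3}
\end{align}
The first term is Carlip's action on $\scri$, with the same coefficient and with $t$
in the role of $u$.  His action is therefore exactly the second order form of the
BMS$_3$ geometric action for $m=1$, the orbit of the null orbifold.  Every other
spinless orbit with a constant representative differs from it only by a multiple of
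$\tau$.

The last term of (\ref{L3}) has a counterpart in every dimension.  Suppose we
subtract the whole flat space action from (\ref{full}), in the manner of Gibbons and
Hawking.  By section 3 this subtraction is not local, but it does restore the
symmetry.  For $j=0$, what remains is
$L=E\langle\Jac^{(d+1)/d}{\dot F}\rangle$, up to a total derivative.  By Moser's
theorem \cite{Moser}, $\Jac$ ranges over all positive functions with
$\langle\Jac\rangle=1$.  For $E\ne0$, the unique stationary value of $\Jac$ is then
$(\tau/{\dot F})^d$, and
\begin{align}
I=E\int dt\,\left\langle{\dot F}^{-d}\right\rangle^{-1/d}
\label{worldline}
\end{align}
The equation of motion is $\partial_t(\tau/{\dot F})=0$, so the solutions are
straight lines in the space of supertranslations.  For an ordinary translation
$F=-{\hat q}\cdot a(t)$, the average is Lorentz invariant, and evaluating it in the
rest frame gives $\tau=\sqrt{-{\dot a}^2}$.  The action (\ref{worldline}) thus
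extends the proper time of a massive particle to all supertranslations.  (Its sign
reflects the fact that $F$ locates the observer relative to the black hole.)  Earlier
worldline descriptions of BMS particles in 2+1 dimensions may be found in
\cite{Oblak,BCG}.

\section{Further questions}

The Goldstone fields at null infinity acquire the action (\ref{full}) in every
dimension.  Its vacuum part is a single Wess-Zumino term, of degree $D-2$ in the
supertranslation field.  For $D=3$ a supertranslation changes this term only by a
total derivative, and the result is a central extension.  For $D\ge4$ it changes the
symplectic form, and no local counterterm can prevent this.

These results are classical, and concern the orbits of stationary solutions.  I have
not coupled the Goldstone fields to radiation, or solved the equations of motion for
$D\ge4$ with the Wess-Zumino term included.  The theorem of section 3 assumes
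polynomial counterterms, and it addresses the vanishing of the flux on vacua.
Whether that flux admits a covariant potential is a separate question, which is
still open for smooth superrotations \cite{RBS}.  It would also be interesting to
know whether (\ref{form}) is related to the Carroll boost anomaly found in
\cite{HHNO}.

\appendix
\section{Ruling out the last counterterm}

Here I show that (\ref{parallel}) has no solution for $d\ge2$.  At the background
$h=(h_1,\dots,h_d)$, the matrix $C$ has eigenvalues $c_i=h_i-\frac1d\sum_lh_l$, and
$\adj C$ has eigenvalues $t_i=\prod_{l\ne i}c_l$.  By covariance, $\pi$ is diagonal.
Its entries $\pi_i(h)$ are homogeneous polynomials of degree $d$, are permuted along
with the $h_i$, and are invariant under a common shift of the $h_i$.  The quotients
\begin{align}
U_{ij}=\frac{\pi_i-\pi_j}{h_i-h_j}
\end{align}
are then shift-invariant polynomials of degree $d-1$.  With
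$\partial_i=\partial/\partial h_i$, the matrix $\pi'[(\nu\nu)^{\TF}]$ has diagonal
entries $\sum_l\nu_l^2\partial_l\pi_i$.  Covariance under rotations fixes its
off-diagonal entries to be $U_{ij}\nu_i\nu_j$.

Take $\nu=(\nu_1,\nu_2,0,\dots,0)$ and write $U=U_{12}$.  Condition (\ref{parallel})
says that
\begin{align}
\frac{|\nu|^2}dt_1-\nu_1^2\partial_1\pi_1-\nu_2^2(\partial_2\pi_1+U)
=\frac{|\nu|^2}dt_2-\nu_1^2(\partial_1\pi_2+U)-\nu_2^2\partial_2\pi_2
\end{align}
Comparing the coefficients of $\nu_1^2$ and $\nu_2^2$, and using
$t_1-t_2=-(h_1-h_2)c_3\cdots c_d$, we obtain
\begin{align}
\partial_1U=\partial_2U=-\frac1d\,c_3\cdots c_d
\label{dU}
\end{align}
For $d=2$ the product is empty, so $(\partial_1+\partial_2)U=-1$, contradicting
shift invariance.

For $d\ge3$, $U$ is annihilated by $\partial_1-\partial_2$ and by the common shift.
It is therefore a polynomial in $c_3,\dots,c_d$ alone, symmetric and homogeneous of
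degree $d-1$.  Since $\partial_1c_l=-1/d$ for $l\ge3$, eqn.\ (\ref{dU}) becomes
\begin{align}
\sum_{l=3}^d\frac{\partial U}{\partial c_l}=c_3\cdots c_d
\label{sumU}
\end{align}
Fix $c_4,\dots,c_d$, let $s$ be their sum (zero if $d=3$), and define
$f(z)=U(z-s/3,c_4,\dots,c_d)$.  The identity
$(\pi_1-\pi_2)+(\pi_2-\pi_3)+(\pi_3-\pi_1)=0$ reads
\begin{align}
(z_1-z_2)f(z_3)+(z_2-z_3)f(z_1)+(z_3-z_1)f(z_2)=0
\end{align}
whenever $z_1+z_2+z_3=0$.  Setting $(z_1,z_2,z_3)=(z+\eta,z-\eta,-2z)$ and keeping
the term linear in $\eta$,
\begin{align}
f(-2z)-f(z)+3zf'(z)=0
\end{align}
A power $z^n$ can thus occur in $f$ only if $(-2)^n-1+3n=0$, that is, only if $n=0$,
$1$, or $3$.  Hence
\begin{align}
U=a\left(c_3^3+s\,c_3^2\right)+(\hbox{terms at most linear in $c_3$})
\end{align}
where $a$ is a polynomial in $c_4,\dots,c_d$.  Let
${\hat\partial}=\sum_{l\ge4}\partial/\partial c_l$.  The coefficient of $c_3^3$ in
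(\ref{sumU}) gives ${\hat\partial}a=0$.  The coefficient of $c_3^2$ then gives
$3a+{\hat\partial}(sa)=3a+(d-3)a=0$, so $a=0$.

It follows that $U$ is at most linear in $c_3$, and by symmetry in each of its $d-2$
arguments.  Its degree is then at most $d-2$.  But $U$ is homogeneous of degree
$d-1$, so it must vanish, contradicting (\ref{sumU}).

\end{document}
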